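# A short proof of the Bangert–Katz systolic inequality and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bangert and Katz proved a sharp inequality between the conformal 1-systole, the codimension-one systole and the volume of a closed orientable Riemannian manifold, and determined when equality holds. We derive both statements from one chain of inequalities between norms of harmonic 1-forms. The proof needs no $L^p$-minimizers, no duality theorem for $L^p$-norms on cohomology, and no currents. The lattice theorem of Bergé and Martinet, which the earlier proof quotes, is proved here by a short descent.

## 1. Introduction

### The theorem

Let $X$ be a closed oriented Riemannian $n$-manifold with first Betti number $b\ge1$. For a form $\theta$, write $|\theta|$ for its pointwise length and $\|\theta\|_p$ for its $L^p$-norm. For $h\in H_1(X;\mathbb Z)$ and $k\in H_{n-1}(X;\mathbb Z)$, put
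$$\|h\|=\sup\Big\{\int_h\theta\ :\ \theta\text{ a smooth closed 1-form},\ \|\theta\|_n\le1\Big\},$$
$$\operatorname{vol}(k)=\inf\{\operatorname{vol}_{n-1}(Z)\ :\ Z\text{ an integral Lipschitz cycle representing }k\}.$$
The conformal systole $\operatorname{confsys}_1(X)$ is the infimum of $\|h\|$ over non-torsion classes $h$. The codimension-one systole $\operatorname{sys}_{n-1}(X)$ is the infimum of $\operatorname{vol}(k)$ over $k\neq0$.

For a lattice $L\subset\mathbb R^b$, let $\lambda(L)$ be the least length of a nonzero vector. The vectors of this length are called *short*, and they form a finite set $S(L)$. The dual lattice is $L^*=\{y: x\cdot y\in\mathbb Z\text{ for all }x\in L\}$. The Bergé–Martinet constant is
$$\gamma_b'=\sup_L\lambda(L)\lambda(L^*),$$
and a lattice attaining the supremum is *dual-critical*.

**Theorem** (Bangert–Katz [BK, Theorems 1.1 and 1.2]). *We have*
$$\operatorname{confsys}_1(X)\,\operatorname{sys}_{n-1}(X)\le\gamma_b'\,\operatorname{vol}(X)^{(n-1)/n}.\tag{1}$$
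*Equality holds if and only if there are a dual-critical lattice $L\subset\mathbb R^b$ and a Riemannian submersion of $X$ onto $\mathbb R^b/L$ whose fibres are connected minimal submanifolds.*

This generalizes Loewner's torus inequality, Hebda's theorem for $b=1$ [He], and the stable systolic inequality of [BK03, Corollary 2.3].

### Previous proofs

The proof in [BK] has five main ingredients.

1. Federer's theorem [Fe] that $\operatorname{vol}(k)$ equals the stable norm of $k$.
2. The theorem that Poincaré duality is an isometry for conjugate $L^p$-norms [BK, Proposition 7.1]. Its proof uses nonlinear Hodge theory and the smoothing of normal currents.
3. The equality case in the comparison of the $L^2$ and $L^p$ quotient norms on cohomology [BK, Proposition 8.1]. For $p=n>2$, one takes a measurable minimizer in the $L^p$-closure of a class and then identifies it with the harmonic form.
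4. The theorem of Bergé and Martinet that dual-critical lattices are dual-perfect [BM, 3.10], quoted without proof.
5. The relation between harmonic forms of constant length and submersions with minimal fibres. This goes back to Eells and Sampson [ES], and is derived in [BK, §6] through foliations by minimal hypersurfaces.

For inequality (1) alone, a short argument is known in which the coarea formula replaces ingredients 1 and 2. See [BK, end of §9], Katz–Lescop [KL, §8], and the variant in Katz–Rudyak [KR, §5]. That argument still treats the 1-systole by comparing quotient norms on cohomology, and it does not settle equality. The later study of related equality cases by Bangert, Croke, Ivanov and Katz [BCIK, §§5–6] again uses $L^p$-minimizers. I know of no proof of the full theorem that avoids ingredient 3.

### What is new

The new step is to bound $\|h\|$ by the $L^{n/(n-1)}$-norm of one smooth form, the harmonic form that represents integration over $h$. Together with the known coarea estimate, this bounds both systoles by norms of harmonic forms with exponents *at most* 2. Equality then reduces to equality in Hölder's inequality for a continuous function, so ingredient 3 disappears. Both bounds are exact for forms of constant length, so the converse needs neither ingredient 1 nor ingredient 2.

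The other two ingredients are proved in full. Ingredient 4 is obtained by descent on the number of short vectors (Lemma 2). The deformation $e^{tB}$ used there, and the convexity of lengths along it, are standard in Voronoi theory [Ba, Ma]. Ingredient 5 is a two-line computation (Lemma 3). The idea of applying dual-perfection to the pointwise lengths of harmonic forms is taken from [BK, §10].

### Standard facts used

Besides Hölder's inequality, we use the following textbook results.

* **Hodge's theorem.** Each class in $H^1(X;\mathbb R)$ contains exactly one harmonic (closed and coclosed) form. Harmonic forms are $L^2$-orthogonal to exact forms.
* **Poincaré duality.** There is an isomorphism $k\mapsto\alpha_k$ from $H_{n-1}(X;\mathbb Z)$ onto the group of classes in $H^1(X;\mathbb R)$ with integer periods, such that $\int_k\eta=\int_X\alpha_k\wedge\eta$ for all closed $(n-1)$-forms $\eta$. If $f:X\to\mathbb R/\mathbb Z$ is smooth and $[df]=\alpha_k$, then each regular level set of $f$, suitably oriented, represents $k$.
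* **Sard's theorem and the coarea formula.** Almost every value of such an $f$ is regular, and $\int_X|df|=\int_0^1\operatorname{vol}_{n-1}(f^{-1}(t))\,dt$.
* **Ehresmann's theorem.** A submersion $F$ from $X$ to a torus is a surjective fibre bundle. By the homotopy exact sequence, its fibres are connected if and only if $X$ is connected and $F$ is surjective on $\pi_1$.

The theorem is invariant under scaling, so **we assume $\operatorname{vol}(X)=1$**. Then, for a smooth form $u$ and $1\le q<2$, Hölder's inequality gives
$$\|u\|_q\le\|u\|_2,\quad\text{with equality if and only if }|u|\text{ is constant}.\tag{2}$$
We also assume $n\ge2$. The degenerate case $n=1$ is treated at the end of §4.

## 2. The inequality

Let $E$ be the $b$-dimensional space of harmonic 1-forms, with the $L^2$ inner product $(\cdot,\cdot)$. For $h\in H_1(X;\mathbb Z)$, let $v_h\in E$ represent the linear functional $\int_h$ on $E$. Then
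$$\int_h\theta=(v_h,\theta)\qquad\text{for every closed 1-form }\theta,\tag{3}$$
because this holds for harmonic $\theta$ and both sides vanish for exact $\theta$.

The forms $v_h$ make up a lattice $\Lambda\subset E$, and $v_h=0$ exactly when $h$ is torsion. By (3), the dual lattice $\Lambda^*$ consists of the harmonic forms with integer periods. Poincaré duality therefore gives an isomorphism $k\mapsto w_k$ from $H_{n-1}(X;\mathbb Z)$ onto $\Lambda^*$, with
$$\int_k\eta=\int_Xw_k\wedge\eta\qquad\text{for every closed $(n-1)$-form }\eta.\tag{4}$$
Put $q=n/(n-1)$, so that $q\le2$.

**Lemma 1.** *We have $\|h\|\le\|v_h\|_q$ and $\operatorname{vol}(k)\le\|w_k\|_1$. Each is an equality if the form in it has constant length.*

*Proof.* By (3) and Hölder's inequality,
$$\int_h\theta\le\|v_h\|_q\,\|\theta\|_n$$
for every closed $\theta$. If $|v_h|$ is constant, equality holds for $\theta=v_h$. This proves both claims about $h$.

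Since $w_k$ has integer periods, $w_k=df$ for a smooth map $f:X\to\mathbb R/\mathbb Z$. Almost every level set of $f$ represents $k$, so
$$\|w_k\|_1=\int_0^1\operatorname{vol}_{n-1}(f^{-1}(t))\,dt\ge\operatorname{vol}(k).$$
Suppose $|w_k|$ is a constant $r>0$. Then $*w_k$ is closed and has length $r$. By (4), every cycle $Z$ representing $k$ satisfies
$$r\operatorname{vol}_{n-1}(Z)\ge\int_Z*w_k=\int_Xw_k\wedge*w_k=r^2.$$
Hence $\operatorname{vol}(k)\ge r=\|w_k\|_1$. ∎

Take any short vectors $v\in S(\Lambda)$ and $w\in S(\Lambda^*)$. Lemma 1 and (2) give
$$\operatorname{confsys}_1(X)\operatorname{sys}_{n-1}(X)\ \le\ \|v\|_q\|w\|_1\ \le\ \|v\|_2\|w\|_2\ =\ \lambda(\Lambda)\lambda(\Lambda^*)\ \le\ \gamma_b'.\tag{5}$$
This proves (1).

## 3. Two lemmas for the equality case

**Lemma 2** (Bergé–Martinet). *If $L\subset\mathbb R^b$ is dual-critical, then no nonzero quadratic form vanishes on $S(L)\cup S(L^*)$.*

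*Proof.* Suppose the lemma is false. Choose a counterexample $L$ for which $\#S(L)+\#S(L^*)$ is least, and put $S=S(L)\cup S(L^*)$. There is a symmetric matrix $B\ne0$ with $Bx\cdot x=0$ for all $x\in S$.

We may assume that $Bs\ne0$ for some $s\in S$. Indeed, if $S\subset\ker B$, take a vector $u\neq0$ orthogonal to $S$ and any $s\in S$, and replace $B$ by the symmetric map
$$x\mapsto(u\cdot x)\,s+(s\cdot x)\,u.$$
Its quadratic form $2(u\cdot x)(s\cdot x)$ vanishes on $S$, and it sends $s$ to $|s|^2u\ne0$.

Use orthonormal coordinates in which $B=\operatorname{diag}(\beta_1,\dots,\beta_b)$. For $x\in S$ we have $\sum\beta_ix_i^2=0$. So, for every real $\tau\ne0$,
$$|e^{\tau B}x|^2-|x|^2=\sum_i\big(e^{2\tau\beta_i}-1-2\tau\beta_i\big)x_i^2\ \ge\ 0,\tag{6}$$
with equality only if $Bx=0$.

Consider the lattice $M=e^{tB}L$, whose dual is $M^*=e^{-tB}L^*$. By discreteness, the nonzero vectors of a lattice that are not short are longer than the short ones by a definite factor. Fix $t>0$ so small that $e^{\pm tB}$ distorts lengths too little to close this gap in $L$ or $L^*$. Then
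$$S(M)\subset e^{tB}S(L),\qquad S(M^*)\subset e^{-tB}S(L^*).$$
By (6), $\lambda(M)\ge\lambda(L)$ and $\lambda(M^*)\ge\lambda(L^*)$. Since $L$ is dual-critical, both are equalities and $M$ is dual-critical. The maps $e^{\pm tB}$ fix $\ker B$ pointwise, so the equality case of (6) now gives
$$S(M)\subset S(L)\cap\ker B,\qquad S(M^*)\subset S(L^*)\cap\ker B.$$
The nonzero form $Bx\cdot x$ vanishes on these sets, so $M$ is also a counterexample. Since $s\notin\ker B$, the pair $M,M^*$ has fewer short vectors than $L,L^*$. This contradicts the choice of $L$. ∎

A smooth map $F:X\to\mathbb R^b/L$ has globally defined closed coordinate differentials $dF_1,\dots,dF_b$. It is a Riemannian submersion exactly when these are orthonormal at every point.

**Lemma 3** (cf. [ES]). *A Riemannian submersion $F:X\to\mathbb R^b/L$ has minimal fibres if and only if all the forms $dF_i$ are harmonic.*

*Proof.* The gradients $V_i=\nabla F_i$ form an orthonormal frame of the normal bundle of each fibre. Using in turn that $\langle V_i,V_j\rangle$ is constant, that the Hessian of $F_j$ is symmetric, and that $|V_j|=1$, we get
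$$\langle\nabla_{V_j}V_i,V_j\rangle=-\langle\nabla_{V_j}V_j,V_i\rangle=-\langle\nabla_{V_i}V_j,V_j\rangle=0.$$
So if $(e_a)$ is a local orthonormal frame of a fibre and $H=\sum_a(\nabla_{e_a}e_a)^\perp$ is its mean curvature vector, then
$$\operatorname{div}V_i=\sum_a\langle\nabla_{e_a}V_i,e_a\rangle=-\langle V_i,H\rangle.$$
Thus $H$ vanishes everywhere if and only if every $dF_i$ is coclosed. ∎

## 4. The equality case

### Equality gives a submersion

Suppose equality holds in (1). Then it holds throughout (5), for every choice of short $v$ and $w$. Hence $\Lambda$ is dual-critical, $\|v\|_q=\|v\|_2$ and $\|w\|_1=\|w\|_2$.

By (2), every $w\in S(\Lambda^*)$ has constant length. If $n\ge3$, then $q<2$, so every $v\in S(\Lambda)$ has constant length too. If $n=2$, comparing (3) with (4) gives $v_h=*w_h$. Since $*$ preserves pointwise lengths, $S(\Lambda)=*S(\Lambda^*)$, and the same conclusion holds.

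Therefore, for each point $x\in X$, the quadratic form
$$u\longmapsto|u(x)|^2-\|u\|_2^2$$
on $E$ vanishes on $S(\Lambda)\cup S(\Lambda^*)$. By Lemma 2 it is zero. That is,
$$|u(x)|=\|u\|_2\qquad\text{for all }u\in E,\ x\in X.\tag{7}$$
In particular $X$ is connected, because some nonzero harmonic form is supported on a single component.

Identify $E$ with $\mathbb R^b$ by an orthonormal basis $\theta_1,\dots,\theta_b$. By (3),
$$v_h=\Big(\int_h\theta_1,\dots,\int_h\theta_b\Big).\tag{8}$$
So, for a base point $x_0$, the Abel–Jacobi map
$$F:X\to\mathbb R^b/\Lambda,\qquad F(x)=\Big(\int_{x_0}^x\theta_1,\dots,\int_{x_0}^x\theta_b\Big),$$
is well defined and is surjective on $\pi_1$. By (7) and polarization, the forms $dF_i=\theta_i$ are orthonormal at every point. Thus $F$ is a Riemannian submersion. It is onto and has connected fibres by Ehresmann's theorem, and its fibres are minimal by Lemma 3.

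### A submersion gives equality

Let $F:X\to\mathbb R^b/L$ be a Riemannian submersion with connected minimal fibres. The forms $\theta_i=dF_i$ are orthonormal at every point, and they are harmonic by Lemma 3. Since $\dim E=b$ and $\operatorname{vol}(X)=1$, they are an orthonormal basis of $E$. Hence every element of $E$ has constant length.

In this basis, (8) says that $\Lambda$ is the image of $\pi_1(X)$ in $\pi_1(\mathbb R^b/L)=L$. The fibres are connected, so $\Lambda=L$. Lemma 1 now gives
$$\operatorname{confsys}_1(X)=\lambda(L),\qquad\operatorname{sys}_{n-1}(X)=\lambda(L^*).$$
If $L$ is dual-critical, the product is $\gamma_b'$, so equality holds in (1).

### Dimension one

If $n=1$, then $X$ is a union of $b$ circles and both systoles equal $1$. Inequality (1) reads $1\le\gamma_b'$, which the lattice $\mathbb Z^b$ shows. For $b=1$ equality holds, and $X$ is itself a flat torus with dual-critical lattice. For $b\ge2$ there is no submersion onto a $b$-torus. The inequality is then strict by Lemma 2, because $x_1x_2$ vanishes on the short vectors of the self-dual lattice $\mathbb Z^b$.

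This completes the proof of the theorem. ∎

**Remark.** For $n\ge2$ and unit volume, the proof is unchanged if the exponent $n$ in the definition of $\|h\|$ is replaced by any $p\in(2,\infty]$, with $q$ the conjugate exponent. The choice $p=\infty$ gives $\operatorname{stsys}_1\cdot\operatorname{sys}_{n-1}\le\gamma_b'\operatorname{vol}(X)$, the inequality of [He] and [BK03], with the same equality case.
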